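# A short proof that mixing analytic area-preserving maps of the disc and the sphere have positive entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila, Fayad, Le Calvez, Xu and Zhang proved that a topologically mixing, area-preserving, real-analytic diffeomorphism of the disc or the sphere has positive topological entropy. Most of their proof is a quantitative closing lemma, established with two fields of directions, angle estimates, cones and strips. We replace that argument by an explicit diagonal rescaling along the orbit of one tangent vector, followed by one application of the contraction principle. The rigidity theorem for non-Brjuno pseudo-rotations and the growth gap theorem are recovered as well.

## 1. Introduction

Equip the closed disc $\mathbb D$ and the sphere $\mathbb S^2$ with a real-analytic area form of total area $1$. We give a new proof of the main theorem of [AFLXZ].

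**Theorem 1.** *A topologically mixing, area-preserving, real-analytic diffeomorphism of $\mathbb D$ or $\mathbb S^2$ has positive topological entropy.*

By a *pseudo-rotation* of $M=\mathbb D$ or $\mathbb S^2$ we mean an orientation- and area-preserving $C^1$ diffeomorphism whose periodic points in the interior of $M$ consist of one fixed point (for $\mathbb D$) or two fixed points (for $\mathbb S^2$). It has an irrational rotation number $\alpha$; see Section 4. Let $q_k$ be the continued fraction denominators of $\alpha$. The number $\alpha$ is *Brjuno* if $\sum_k q_k^{-1}\log q_{k+1}<\infty$. Theorem 1 comes from the following result, stated in [AFLXZ] for the disc.

**Theorem 2.** *Let $f$ be a pseudo-rotation of $\mathbb D$ or $\mathbb S^2$.*

(a) *If $f$ is $C^r$, $2\le r\le\infty$, and $\alpha$ is not Brjuno, then a subsequence of $f^{q_k}$ converges to the identity in $C^{r-1}$.*

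(b) *If $f$ is real-analytic, then a subsequence of $f^{q_k}$ converges to the identity in $C^\infty$ on a neighbourhood of the fixed points. In particular, $f$ is not topologically mixing.*

The difficulty is to bound the derivatives of the iterates. Put
$$\Gamma_n=\max_{0\le m\le n}\|Df^m\|_\infty,\qquad \gamma(n)=\frac{\log\Gamma_n}{n},\qquad \theta=\frac{63}{64}.$$
We prove the bound in the following form.

**Theorem 3.** *Let $f$ be an area-preserving $C^2$ diffeomorphism of a compact Riemannian surface $M$, possibly with boundary. If $f$ has no hyperbolic periodic point, then*
$$\gamma(N)\le\theta\,\gamma(n)+\frac Cn\qquad\text{whenever } n\ge1,\ N\ge e^{Cn}.\tag{1}$$
*The constant $C\ge1$ depends only on $M$ and on a $C^2$ bound for $f$.*

### Previous work

Bramham [B] proved $C^0$ rigidity of smooth pseudo-rotations with sufficiently Liouville rotation number. To reach all non-Brjuno numbers, [AFLXZ] prove a finite version of Katok's closing lemma [K], using ideas of Climenhaga and Pesin [CP]. They follow an expanded and a contracted direction and estimate the angle between them. They then construct boxes and cones governed by five sequences of parameters, concatenate strips, and conclude by an index argument.

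Fayad and Zhang [FZ] obtained an effective horseshoe theorem in the same spirit. Recently Wang and Yu [WY] extended the closing lemma, and with it $C^0$ rigidity, to $C^{1,\beta}$ maps. They keep the scheme of boxes, cones and strips, and treat the boundary by constructing a symplectic extension. I know of no proof that avoids this scheme.

### What is new

The contribution is the proof, in three places.

1. **Closing.** We follow only one vector, so the derivative is triangular in orthonormal frames. Two weights, given by a one-line formula (Lemma 6), turn every step into a small perturbation of a uniformly hyperbolic diagonal map. No stable direction, angle estimate, cone, strip or index is needed.
2. **Boundary.** A short continuity argument keeps the periodic point inside $M$, using an arbitrary extension of $f$.
3. **Arithmetic.** Inequality (1) makes a certain series converge. Comparing it with the divergent Brjuno series gives the rigidity times directly.

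The overall strategy, the pigeonhole argument on good times, and Lemma 7 are due to [AFLXZ]. Everything we need from that paper is proved here. Lemma 4 is the classical sequence-space proof of Anosov's closing lemma. Lemma 5 is a case of the Hardy–Littlewood maximal inequality and replaces Pliss's lemma. The general idea of rescaling an orbit segment to make it uniformly hyperbolic appears in Pesin's Lyapunov charts and in the Liao–Gan shadowing lemma [G].

### Quoted results

We use the same four outside theorems as [AFLXZ]. None of them enters the proof of Theorem 3.

**(F1) Franks' lemma** [Fr1, Proposition 1.3]. Let $F$ be an orientation-preserving homeomorphism of the plane without fixed points. There is no cycle of open discs $U_0,\dots,U_\ell=U_0$, $\ell\ge1$, any two of them equal or disjoint, such that for each $i<\ell$ we have $F(U_i)\cap U_i=\emptyset$ and some positive iterate of $U_i$ meets $U_{i+1}$.

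**(F2) Franks' Poincaré–Birkhoff theorem** ([Fr2, Corollary 2.4]; see [FH, Theorem 2.3]). Let $F$ be a lift to $\mathbb R\times[0,1]$ of an area-preserving homeomorphism of the closed annulus isotopic to the identity. There is an interval $I$ containing all limit points of all sequences $(F^m(z)_1-z_1)/m$, such that every rational in $I$ is the rotation number of a periodic point.

**(FH) Franks–Handel** [FH, Theorems 1.2 and 1.4]. Let $f$ be an orientation- and area-preserving $C^\infty$ diffeomorphism of $\mathbb S^2$ or $\mathbb D$, of infinite order and zero topological entropy. Let $\hat f$ be the induced homeomorphism of the sphere, with $\partial\mathbb D$ collapsed to a point. If $\hat f$ has at least three fixed points, then it has an invariant open annulus on which the rotation number is a continuous, non-constant, invariant function.

**(R) Rüssmann** [R]. Let $0$ be a fixed point of a real-analytic area-preserving planar map, with eigenvalues $e^{\pm2\pi i\alpha}$ and $\alpha$ Brjuno. If periodic points do not accumulate at $0$, then the map is analytically conjugate to a rotation near $0$. (The absence of periodic points forces the Birkhoff normal form to be linear, and Rüssmann proves analytic linearizability in that case.)

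## 2. Three elementary lemmas

In the first lemma we use the maximum norm, and write $z=(u,w)\in Q=[-1,1]^2$.

**Lemma 4 (uniform closing).** *For $k\in\mathbb Z/L\mathbb Z$, let $F_k:Q\to\mathbb R^2$ be $C^1$ maps of the form*
$$F_k(z)=(a_ku,\ a_k'w)+E_k(z),\qquad |a_k|\ge4,\qquad |a_k'|,\ \|E_k\|_\infty,\ \|DE_k\|_\infty\le\tfrac14 .$$
*There is a unique $(z_k)\in Q^L$ with $F_k(z_k)=z_{k+1}$ for all $k$, and it depends continuously on the $E_k$. The matrix $DF_{L-1}(z_{L-1})\cdots DF_0(z_0)$ has no eigenvalue of modulus $1$.*

*Proof.* The equations say that $(z_k)$ is fixed by the map
$$\Phi(z)_k=\Big(\frac{u_{k+1}-E^1_k(z_k)}{a_k},\ \ a'_{k-1}w_{k-1}+E^2_{k-1}(z_{k-1})\Big).$$
This map sends $Q^L$ into itself and is $\frac12$-Lipschitz, which proves the first assertion.

Suppose that $\zeta_0,\dots,\zeta_L\in\mathbb C^2$ satisfy $\zeta_{k+1}=DF_k(z_k)\zeta_k$ and $\zeta_L=\omega\zeta_0$, with $|\omega|=1$. Put $m=\max_k|\zeta_k|$. For $0\le k<L$ we have $|\zeta_k^1|\le(m+m/4)/4$ and $|\zeta_{k+1}^2|\le m/4+m/4$. The coordinates of $\zeta_0$ and $\zeta_L$ have the same moduli, so $m\le m/2$ and $\zeta_0=0$. ∎

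Given a finite real sequence $(\delta_k)$, call an index $i$ *good* if $|\delta_k-\delta_i|\le|k-i|$ for all $k$.

**Lemma 5 (good times).** *If $\delta_0\le\dots\le\delta_T$ and $\delta_T-\delta_0\le T/8$, then more than $T/2$ indices are good.*

*Proof.* Every bad index lies in an interval $[i,j]$ with $\delta_j-\delta_i>j-i\ge1$. Such an interval contains at most $2(\delta_j-\delta_i)$ integers. In a minimal cover of the bad indices by such intervals, no point is covered three times. Hence there are at most $4(\delta_T-\delta_0)\le T/2$ bad indices. ∎

**Lemma 6 (weights).** *Suppose that $0$ and $L$ are good for $\delta_0,\dots,\delta_L$. Let $b>1$ and $\lambda_k=b^{\,8-(\delta_{k+1}-\delta_k)}$. There are $p_k,s_k\in(0,1]$, $0\le k\le L$, all equal to $1$ at $k=0$ and $k=L$, such that*
$$p_k^2\le s_k\le p_k,\qquad \lambda_k\frac{p_k}{p_{k+1}}\ge b,\qquad \lambda_k\frac{s_{k+1}}{s_k}\ge b.\tag{2}$$

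*Proof.* Put $p_k=b^{-P_k}$ and $s_k=b^{-S_k}$, where
$$P_k=\min_{i\in\{0,L\}}\big(5|k-i|+(\delta_k-\delta_i)\big),\qquad S_k=\min_{i\in\{0,L\}}\big(7|k-i|-(\delta_k-\delta_i)\big).$$
With $d_k=\min(k,L-k)$, goodness gives
$$4d_k\le P_k\le6d_k\le S_k\le8d_k .$$
This yields the endpoint values and $p_k^2\le s_k\le p_k\le1$. Writing $\Delta_k=\delta_{k+1}-\delta_k$, we also have
$$P_{k+1}-P_k\ge\Delta_k-5,\qquad S_{k+1}-S_k\le7-\Delta_k,$$
because these bounds hold for each expression inside the minima. They imply the last two inequalities of (2). ∎

In the application, the last two inequalities of (2) make every step hyperbolic. The inequality $s_k\le p_k$ controls the shear, and $p_k^2\le s_k$ controls the nonlinear terms.

## 3. Proof of Theorem 3

### Charts and constants

Regard $M$ as a compact domain in a surface without boundary. Extend $f$ to a neighbourhood of $M$ as a $C^2$ map, with $C^2$ bound controlled by that of $f$. The extension need not preserve area.

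Fix finitely many charts, each the restriction of a larger chart to a relatively compact set, and each sending the part of $\partial M$ in its domain into the horizontal axis. After scaling them, we can assign to each $x\in M$ one of these charts, $\psi_x$, whose image contains the unit ball about $\psi_x(x)$.

Fix $n\ge1$ and let $g=f^n$. For $x\in M$ put
$$g_x(z)=\psi_{g(x)}\circ g\circ\psi_x^{-1}\big(\psi_x(x)+z\big)-\psi_{g(x)}(g(x)).$$
We use Euclidean norms in the charts. There is $K\ge1$, depending only on the charts and on the $C^2$ bound, with the following properties.

* (i) $\|Dg_x(0)\|\le K\Gamma_n$ and $|\det Dg_x(0)|\le K$.
* (ii) The map $g_x$ is defined for $|z|\le K^{-n}$, and $\|D^2g_x\|\le K^n$ there.
* (iii) $\|Dg^T(x)\|\le K\,\|Dg_{g^{T-1}(x)}(0)\cdots Dg_x(0)\|$ for all $T\ge1$.
* (iv) For each integer $\ell\ge1$, the triples (chart, point of its image, unit vector) fall into at most $K\ell^3$ classes, within which the chart is the same and the other two entries vary by less than $1/\ell$.

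Here (ii) is the chain rule. The others hold because the charts are bounded and have bounded distortion. Area preservation is used only for the determinant in (i).

Set
$$b=4K\,\Gamma_n^{1/8},\qquad R=K_1^{\,n},\qquad T=R^{31},$$
where $K_1\ge(4K)^8\Gamma_1$ is an integer that also exceeds an absolute constant fixed in Step 3. Then $R\ge b^8\ge K\Gamma_n$, $R\ge K^n$ and $R>2K$. All constants in $O(\cdot)$ in this section are absolute.

**Claim.** *If $\|Dg^T\|_\infty>K\,b^{63T/8}$, then $g$ has a hyperbolic periodic point in $M$.*

### Step 1: two nearby good times

By continuity, the assumed inequality holds at an interior point $x_0$. Let $x_k=g^k(x_0)$ and $\xi_k=\psi_{x_k}(x_k)$. By (iii), there is a unit vector $v_0\in\mathbb R^2$ whose images $v_{k+1}=Dg_{x_k}(0)v_k$ satisfy $|v_T|\ge b^{63T/8}$. The sequence
$$\delta_k=8k-\log_b|v_k|$$
is nondecreasing by (i), and $\delta_T-\delta_0\le T/8$. By Lemma 5, it has more than $T/2>KR^{30}$ good indices.

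Apply (iv) with $\ell=R^{10}$ to the triples $(\psi_{x_k},\xi_k,v_k/|v_k|)$. Two good indices fall into the same class. Shift the numbering so that they are $0$ and $L\ge1$. If $\Omega_k$ is the rotation taking $(1,0)$ to $v_k/|v_k|$, then
$$\psi_{x_0}=\psi_{x_L}=:\psi,\qquad |\xi_L-\xi_0|<R^{-10},\qquad\|\Omega_L-\Omega_0\|<R^{-10}.\tag{3}$$

### Step 2: rescaling

In the frames $\Omega_k$ the derivative is triangular:
$$\Omega_{k+1}^{-1}\,Dg_{x_k}(0)\,\Omega_k=\begin{pmatrix}\lambda_k&c_k\\0&\mu_k\end{pmatrix},\qquad\lambda_k=\frac{|v_{k+1}|}{|v_k|}=b^{\,8-(\delta_{k+1}-\delta_k)}.$$
By (i), $\lambda_k\le R$, $|c_k|\le R$ and $|\mu_k|\le K/\lambda_k$. Take the weights of Lemma 6. By (2),
$$p_k^2\le s_k\le R\,s_{k+1}\le R\,p_{k+1}.\tag{4}$$
Define
$$B_k=\Omega_k\begin{pmatrix}R^{-6}p_k&0\\0&R^{-9}s_k\end{pmatrix},\qquad H_k=B_{k+1}^{-1}\circ g_{x_k}\circ B_k .$$
Thus $H_k$, $0\le k<L$, is the map $g$ read in the coordinates $\varphi_k(z)=\psi_{x_k}^{-1}(\xi_k+B_kz)$. It is defined on $Q$ by (ii), it fixes $0$, and
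$$DH_k(0)=\begin{pmatrix}\lambda_kp_k/p_{k+1}&R^{-3}c_ks_k/p_{k+1}\\0&\mu_ks_k/s_{k+1}\end{pmatrix}.$$
By (2), the diagonal entries $a_k,a_k'$ satisfy $a_k\ge b\ge4$ and $|a_k'|\le K/b\le\frac14$. By (4), the off-diagonal entry has modulus at most $1/R$. By (ii) and (4), on $Q$ we have
$$\|D^2H_k\|\le\|B_{k+1}^{-1}\|\cdot R\cdot\|B_k\|^2=\frac{p_k^2}{R^2s_{k+1}}\le\frac1R .$$
Hence $H_k$ is within $O(1/R)$ of $\operatorname{diag}(a_k,a_k')$ in $C^1(Q)$.

### Step 3: closing

Let $F_k=H_k$ for $k<L-1$. For a parameter $e\in\mathbb R^2$ with $|e|<R^{-10}$, let
$$F_{L-1}(z)=B_0^{-1}\big(g_{x_{L-1}}(B_{L-1}z)+\xi_L-\xi_0-e\big).$$
For $e=0$, this is $\varphi_0^{-1}\circ g\circ\varphi_{L-1}$. We have
$$F_{L-1}-H_{L-1}=(B_0^{-1}-B_L^{-1})\circ g_{x_{L-1}}\circ B_{L-1}+B_0^{-1}(\xi_L-\xi_0-e).$$
The weights equal $1$ at both ends, so $\|B_0^{-1}\|=R^9$ and, by (3), $\|B_0^{-1}-B_L^{-1}\|\le1/R$. By (i) and (ii), the map $g_{x_{L-1}}\circ B_{L-1}$ has $C^1(Q)$ norm $O(R^{-5})$. So the difference above is $O(1/R)$ in $C^1(Q)$.

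If $K_1$ exceeds a suitable absolute constant, Lemma 4 therefore applies to $F_0,\dots,F_{L-1}$. It gives a point $y(e)=\varphi_0(z_0)$, depending continuously on $e$, such that
$$\psi\big(g^L(y(e))\big)=\psi\big(y(e)\big)+e.\tag{5}$$
By the last assertion of the lemma, $y(0)$ is a hyperbolic fixed point of $g^L$. This proves the Claim when $\partial M=\emptyset$.

### Step 4: the periodic point lies in $M$

For $e=\xi_L-\xi_0$, all the $F_k$ fix $0$. By uniqueness, $y(e)=x_0$, which is an interior point of $M$. Hence $y(e_*)$ is interior for some nearby vector $e_*$ that is not horizontal.

If $y(e)\in\partial M$, then $g^L(y(e))\in\partial M$, so $e$ is horizontal by (5). The path $y(te_*)$, $0<t\le1$, therefore never meets $\partial M$. It stays in $M$, and so $y(0)\in M$. The Claim is proved.

### Conclusion

Since $f$ has no hyperbolic periodic point, the Claim gives
$$\|Df^{nT}\|_\infty\le Kb^{63T/8}\le\big((4K)^9\,\Gamma_n^\theta\big)^T .$$
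Dividing each $m\le N$ by $nT$ with remainder, we obtain
$$\log\Gamma_N\le\frac Nn\big(\theta\log\Gamma_n+9\log(4K)\big)+nT\log\Gamma_1 .$$
For $N\ge n^2T=n^2K_1^{31n}$, it follows that
$$\gamma(N)\le\theta\gamma(n)+\frac{9\log(4K)+\log\Gamma_1}{n}.$$
This is (1) for a suitable $C$. ∎

## 4. Proof of Theorem 2

Let $f$ be a pseudo-rotation of $M=\mathbb D$ or $\mathbb S^2$, and let $\Pi$ be its set of interior fixed points. Blow up each point of $\Pi$ to its circle of rays. We obtain an area-preserving homeomorphism of a closed annulus. It preserves orientation and each boundary circle, so it is isotopic to the identity.

Fix a lift. All periodic points lie on the two boundary circles, so they have at most two rotation numbers. The interval in (F2) is therefore a single point $\alpha$, and every orbit has rotation number $\alpha$.

**Lemma 7.** *There is $C'$ such that for all $q\ge1$ and $x\in M$,*
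$$d(f^q(x),x)\le C'\,\Gamma_q\,\operatorname{dist}(q\alpha,\mathbb Z)^{1/2}.$$

*Proof.* Put $\varepsilon=\operatorname{dist}(q\alpha,\mathbb Z)$. Let $F$ be a lift of $f^q$ with rotation number $\pm\varepsilon$. It has no fixed point in the plane $\mathbb R\times(0,1)$. Let $U$ be a small round open disc with closure in $\operatorname{int}M\setminus\Pi$. We first show that
$$f^q(U)\cap U=\emptyset\quad\Longrightarrow\quad\operatorname{area}(U)\le\varepsilon.\tag{6}$$

Denote the lifts of $U$ by $U_l=U_0+(l,0)$, $l\in\mathbb Z$. Consider the integers $l$ for which some positive $F$-iterate of $U_0$ meets $U_l$. By (F1), none of them is $0$. They also all have the same sign. Indeed, if $l>0$ and $-l'<0$ both occurred, then $l'$ steps of size $l$ followed by $l$ steps of size $-l'$ would form a cycle forbidden by (F1).

Suppose that an $f^q$-orbit visits $U$ at times $m_0<m_1<\cdots$. By time $m_j$, its lift has moved a horizontal distance of at least $j-O(1)$. This distance is also $(\varepsilon+o(1))m_j$. So every orbit visits $U$ with upper frequency at most $\varepsilon$, and Birkhoff's ergodic theorem gives (6).

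For all sufficiently small $\rho$, every ball $B(x,10\rho)$ of $M$ contains a disc $U$ as above of radius $\rho$. Its area is at least $c\rho^2$, with $c>0$ fixed. If $c\rho^2>\varepsilon$, then (6) gives $y\in U$ with $f^q(y)\in U$. Hence
$$d(f^q(x),x)\le d(f^q(x),f^q(y))+d(f^q(y),x)\le10\rho\,(\Gamma_q+1).$$
Letting $\rho$ decrease to $\sqrt{\varepsilon/c}$ proves the lemma for small $\varepsilon$. For other $\varepsilon$ it holds after enlarging $C'$. ∎

It follows that $\alpha$ is irrational, since otherwise Lemma 7 would make an iterate of $f$ the identity. So the boundary circles of the annulus carry no periodic points. Thus $f$ has no periodic point on $\partial M$, and $Df(p)$ has no real eigenvalue for $p\in\Pi$. Having determinant $1$, the matrix $Df(p)$ is conjugate to a rotation, and its eigenvalues are $e^{\pm2\pi i\alpha}$. In particular, **$f$ has no hyperbolic periodic point**.

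### Proof of (a): uniform convergence

The $q_k$ grow at least geometrically, so $\sum q_k^{-1/2}<\infty$. The Brjuno series therefore still diverges when restricted to the indices $k_1<k_2<\cdots$ for which $\log q_{k+1}\ge\sqrt{q_k}$.

Put $n_j=q_{k_j}$. Then $n_{j+1}\ge e^{\sqrt{n_j}}$, so $n_{j+2}\ge e^{Cn_j}$ for large $j$. For these $j$, Theorem 3 gives
$$\gamma(n_{j+2})\le\theta\gamma(n_j)+C/n_j .$$
Since $\theta<1$ and $\sum1/n_j<\infty$, summing shows that $\sum\gamma(n_j)<\infty$. Thus
$$\sum_j\frac{\log(n_j\Gamma_{n_j})}{n_j}<\infty,\qquad\text{whereas}\qquad\sum_j\frac{\log q_{k_j+1}}{n_j}=\infty .$$
The ratio of the terms has lower limit $0$. So along a subsequence of indices $k$,
$$q_k\Gamma_{q_k}=q_{k+1}^{\,o(1)}.\tag{7}$$
As $\operatorname{dist}(q_k\alpha,\mathbb Z)\le1/q_{k+1}$, Lemma 7 gives, along this subsequence,
$$\|f^{q_k}-\mathrm{id}\|_{C^0}\le q_{k+1}^{-1/2+o(1)}\longrightarrow0.\tag{8}$$
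This uniform convergence is all that Theorem 1 needs from (a).

### Proof of (a): derivatives

Let $r$ be finite, and work in charts along an orbit. For $2\le i\le r$, the chain rule gives $D^if^{m+1}=Df\cdot D^if^m+Y_m$. Here $Y_m$ is a polynomial of degree at most $i$ in $Df^m,\dots,D^{i-1}f^m$, with bounded coefficients.

Put $A_i=1+\max_{m\le n}\|f^m\|_{C^i}$. Products of at most $n$ consecutive factors $Df$ have norm at most $\mathrm{const}\cdot\Gamma_n$. Solving the linear recursion therefore gives $A_i\le\mathrm{const}\cdot n\Gamma_nA_{i-1}^{\,i}$. By induction, $\|f^n\|_{C^r}$ is bounded by a fixed polynomial in $n\Gamma_n$.

View $h=f^{q_k}-\mathrm{id}$ as a map $M\to\mathbb R^3$. By (7), $\|h\|_{C^r}\le q_{k+1}^{o(1)}$. The standard interpolation inequality and (8) give
$$\|h\|_{C^{r-1}}\le\mathrm{const}\cdot\|h\|_{C^0}^{1/r}\,\|h\|_{C^r}^{1-1/r}\le q_{k+1}^{-1/(2r)+o(1)}\longrightarrow0 .$$
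The subsequence does not depend on $r$, so the case $r=\infty$ follows too.

### Proof of (b)

If $\alpha$ is not Brjuno, apply (a). If $\alpha$ is Brjuno, apply (R) in analytic area-preserving coordinates at each point of $\Pi$. Near these points $f$ is analytically conjugate to the rotation by $\pm2\pi\alpha$, so $f^{q_k}\to\mathrm{id}$ there in $C^\infty$.

In either case, choose two small open balls $U,V$ with disjoint closures in the region of convergence. Then $f^{q_k}(U)\cap V=\emptyset$ for infinitely many $k$, so $f$ is not topologically mixing. ∎

## 5. Proof of Theorem 1

Suppose that $f$ is topologically mixing and has zero entropy. The same is then true of every positive iterate. Replacing $f$ by $f^2$, we may assume that it preserves orientation. Let $\hat f$ be the induced map of the sphere.

Every positive iterate of $\hat f$ has a dense orbit. It therefore has infinite order, and it has no non-constant continuous invariant function on an invariant open set. Applying (FH) to the iterates of $f$, we see that $\hat f$ has at most two periodic points.

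On the other hand, $\hat f$ has at least two fixed points. One is given by Lefschetz's theorem. If there were no other, a small disc in the complementary plane would be disjoint from its image. By Poincaré recurrence it would meet a later iterate, contradicting (F1).

So $\hat f$ has exactly two periodic points, both fixed. In the case of the disc, one of them is the collapsed boundary. Hence $f$ is an analytic pseudo-rotation, and it is not topologically mixing by Theorem 2(b). This contradiction proves the theorem. ∎

## 6. Two by-products

**The growth gap theorem of [AFLXZ].** *For every $C^2$-bounded family of area-preserving diffeomorphisms of a compact surface, there is $H$ with the following property. Let $f$ belong to the family and have no hyperbolic periodic point. If $m_0\ge H$ and $m_{j+1}\ge H^{m_j}$, then $m_j^{-1}\log\|Df^{m_j}\|_\infty\le(127/128)^j$ for all $j\ge0$.*

*Proof.* We have $\gamma\le\log\Gamma_1$. Iterating (1) shows that $\gamma(N)\to0$ uniformly over these $f$. Choose $H\ge\max(e^C,128C)$ so that $\gamma(N)\le1$ for all $N\ge H$. Then $\gamma(m_0)\le1$ and $m_j\ge2^jH$. By (1) and induction,
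$$\gamma(m_{j+1})\le\frac{63}{64}\Big(\frac{127}{128}\Big)^j+\frac{2^{-j}}{128}\le\Big(\frac{127}{128}\Big)^{j+1}.\qquad∎$$

**Hölder derivatives.** For $f$ of class $C^{1,\beta}$, $0<\beta\le1$, only the constants in Sections 2 and 3 change.

1. Take an integer $m\ge1+4/\beta$ and replace $5,7,8$ in Lemma 6 by $m,m+2,m+3$. The weights then satisfy $p_k^{1+\beta}\le s_k\le p_k$.
2. Put $b=4K\Gamma_n^{1/(m+3)}$ and $\delta_k=(m+3)k-\log_b|v_k|$, and require $K_1\ge(4K)^{m+3}\Gamma_1$.
3. With $t=\lceil6/\beta\rceil$, replace $R^{-6},R^{-9},R^{-10}$ by $R^{-t},R^{-t-3},R^{-t-4}$, and take $T=R^{3t+13}$.

The second-derivative estimate in Step 2 becomes the Hölder estimate
$$[DH_k]_\beta\le R^{4-t\beta}\,p_k^{1+\beta}/s_{k+1}\le1/R.$$
So (1) holds with $\theta=1-\frac1{8(m+3)}$, and the proof of (8) is unchanged. This recovers the $C^0$ rigidity of non-Brjuno $C^{1,\beta}$ pseudo-rotations [WY, Theorem 1].
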